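\documentclass[11pt, twoside, leqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate,indentfirst}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\DD}{\mathscr D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title{\bf\Large A Direct Proof of the $\varphi$-Transform Characterization of
Matrix-Weighted Besov-Type and Triebel--Lizorkin-Type Spaces
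\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B35, 47A56.\endgraf
{\it Key words and phrases.} matrix weight, Besov-type space,
Triebel--Lizorkin-type space, $\varphi$-transform, vector-valued inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $s\in\R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, $q\in(0,\infty]$, and let $W$ be a matrix $A_p$ weight.
Bu, Hyt\"onen, Yang, and Yuan characterized the spaces $\dot B^{s,\tau}_{p,q}(W)$ and $\dot F^{s,\tau}_{p,q}(W)$ by the $\varphi$-transform.
This article gives a short, self-contained proof of their theorem for all of these parameters.
The weight enters through the scalar kernel $\|W^{1/p}(x)W^{-1/p}(y)\|$, which is submultiplicative and has bounded averages.
These two facts yield one vector-valued inequality, and that inequality bounds both the $\varphi$-transform and its inverse.
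The proof uses no reducing operators, averaging spaces, $A_p$-dimensions, reverse H\"older inequality, or Fefferman--Stein inequality.
The resulting operator bounds do not depend on the size of the matrices.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The $\varphi$-transform of Frazier and Jawerth \cite{fj85,fj90} turns questions about Besov and Triebel--Lizorkin spaces into questions about sequences indexed by dyadic cubes.
Yang and Yuan \cite{yy08,yy10} extended it to the Besov-type and Triebel--Lizorkin-type spaces, which carry an additional Morrey parameter $\tau$.

Matrix $A_p$ weights originate in the work of Nazarov, Treil, and Volberg \cite{nt96,tv97,v97}, and the associated maximal operator is due to Christ and Goldberg \cite{cg01,g03}.
For such weights, the $\varphi$-transform characterization was proved for Besov spaces by Roudenko \cite{ro03} and by Frazier and Roudenko \cite{fr04}, and for Triebel--Lizorkin spaces by Frazier and Roudenko \cite{fr21}.
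Bu, Hyt\"onen, Yang, and Yuan \cite[Theorem 3.29]{bhyy} then established it on the whole scale $\dot A^{s,\tau}_{p,q}(W)\in\{\dot B^{s,\tau}_{p,q}(W),\dot F^{s,\tau}_{p,q}(W)\}$.
Extensions to other weights and scales can be found in \cite{bgx,bchyy,bhyyinf,byyz,hlyy}.

The proof in \cite{bhyy}, like that in \cite{fr21}, replaces $W$ on each dyadic cube $Q$ by a constant matrix $A_Q$, the reducing operator, and works in the resulting averaging spaces.
This requires growth estimates for $\|A_QA_R^{-1}\|$, the Fefferman--Stein inequality, and results on unweighted sequence spaces.
To return to $W$, one needs reverse H\"older and maximal estimates for $\|W^{1/p}A_Q^{-1}\|$, together with a Carleson-type multiplier theorem of Nazarov that appears in \cite{fr21}.
The streamlined multi-parameter treatment in \cite{bchyy} keeps this scheme.
The operator-valued theory in \cite{hlyy} does without reducing operators. It still passes through averaging spaces, doubling, and a reverse H\"older inequality, and it reaches the pointwise-weighted Triebel--Lizorkin spaces under an upper bound on $q$.

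In this article, we prove the theorem of \cite{bhyy} (Theorem \ref{main} below) without replacing $W$ by anything.
Put $k(x,y):=\|W^{1/p}(x)W^{-1/p}(y)\|$.
For a small $r>0$, both the $\varphi$-transform and its inverse are controlled pointwise by $L^r$ averages against the kernel $k$. Hence it suffices to bound these averages on $L^p\ell^q$.
The inequality $k(x,z)\le k(x,y)k(y,z)$ does this in two ways.
When $q\le p$, it shows that the partial sums over coarse scales change by at most the factor $k(x,z)$ between two points $x,z$ of a finer cube. A telescoping sum and H\"older's inequality then give the bound.
When $q=\infty$, it dominates $k(x,z)$ on each cube by a function of $x$ times a function of $z$, and one stopping time gives the bound.
The remaining $q$ follow from H\"older's inequality.
Apart from basic Fourier analysis, the only result quoted in the proof is the scalar, unweighted, dyadic maximal inequality on $L^2$.

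Several of the devices are borrowed.
Telescoping a power of a sum is classical for martingales \cite{ga73} and dyadic potentials \cite{cov04}; a related expansion occurs in a matrix-weighted context in \cite{bbdpw}.
The stopping time is the usual one for the Christ--Goldberg maximal operator (see, for instance, \cite[Section 3]{llor}), with our factorization in place of reducing operators.
The use of a small power for band-limited functions goes back to Peetre \cite{p75}, and the organization around one convolution inequality follows Diening, H\"ast\"o, and Roudenko \cite{dhr09}.
Proposition \ref{dyadic} is a relative of Nazarov's theorem and of the matrix-weighted Fefferman--Stein inequality that Kakaroumpas and Soler i Gibert \cite{ks24} obtained for $p,q\in(1,\infty)$ by extrapolation. Neither result is used.
The contribution here is the observation that submultiplicativity lets these elementary devices act on the weight itself.
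The sharp estimates on $A_p$-dimensions in \cite{bhyy} serve other purposes and are not reproved.

The article is arranged as follows.
Section \ref{weights} proves the vector-valued inequality.
Section \ref{spaces} defines the spaces and deduces the $\varphi$-transform characterization.
Section \ref{averaging}, which is not needed for that proof, shows that the comparison with the averaging spaces follows from the same inequality.

We close the introduction by fixing notation.
Cubes have edges parallel to the axes, $\ell(Q)$ is the edge length of $Q$, and $3Q$ is the concentric cube with triple edge length.
For $j\in\Z$, let $\QQ_j:=\{2^{-j}([0,1)^n+\nu):\ \nu\in\Z^n\}$ and $\QQ:=\bigcup_j\QQ_j$.
If $Q=2^{-j}([0,1)^n+\nu)$, we write $j_Q:=j$ and $x_Q:=2^{-j}\nu$.
The symbol $|\cdot|$ denotes the Euclidean norm on $\C^m$ and $\|\cdot\|$ the corresponding operator norm.
Let $a\wedge b:=\min\{a,b\}$.
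We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, sequences, points, cubes, and scales involved, and $A\sim B$ if $A\lesssim B\lesssim A$.
Finally, let
$$
\av{f}{Q,a}:=\left(\fint_Q|f|^a\right)^{1/a}=\left(\frac1{|Q|}\int_Q|f|^a\right)^{1/a},\qquad a\in(0,\infty).
$$
This quantity increases with $a$, and H\"older's inequality takes the form
\begin{equation}\label{holder}
\av{fg}{Q,c}\le\av{f}{Q,a}\av{g}{Q,b}\qquad\text{whenever }\frac1c\ge\frac1a+\frac1b.
\end{equation}

\section{Estimates for Matrix Weights}\label{weights}

From now on, $p\in(0,\infty)$, $q\in(0,\infty]$, and $\tau\in[0,\infty)$ are fixed.

\subsection{The Kernel of a Matrix Weight}

A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$ whose values are nonnegative definite $m\times m$ complex matrices, invertible almost everywhere.
After a change on a null set, we may assume that $W(x)$ is invertible for every $x$.
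Let
$$
V:=W^{1/p}\quad\text{and}\quad k(x,y):=\left\|V(x)V(y)^{-1}\right\|.
$$
For all $x,y,z\in\R^n$ and $\vec e\in\C^m$, we then have
\begin{equation}\label{sub}
k(x,z)\le k(x,y)k(y,z)\quad\text{and}\quad|V(x)\vec e|\le k(x,z)|V(z)\vec e|.
\end{equation}

\begin{definition}
A matrix weight $W$ belongs to $A_p$ if
$$
[W]:=\begin{cases}
\displaystyle\sup_{\text{cube }Q}\ \operatorname*{ess\,sup}_{y\in Q}\fint_Qk(x,y)^p\,dx&\text{if }p\in(0,1],\\[3mm]
\displaystyle\sup_{\text{cube }Q}\ \fint_Q\av{k(x,\cdot)}{Q,p'}^p\,dx&\text{if }p\in(1,\infty)
\end{cases}
$$
is finite, where $p':=p/(p-1)$.
\end{definition}

Fix $W\in A_p$ and define $u$ and $r$ by
\begin{equation}\label{r}
u:=1\wedge p\quad\text{and}\quad\frac1r:=\frac{2+p/u}{p\wedge q}.
\end{equation}
Then $r<u\wedge q$, and
\begin{equation}\label{r2}
\frac1r\ge\frac1u+\frac2p,\qquad\frac1r\ge\frac p{uq}+\frac1q.
\end{equation}
The next lemma holds everything that we need from the $A_p$ condition.

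\begin{lemma}\label{factor}
For a cube $Q$, let $\gamma_Q(x):=\av{k(x,\cdot)}{Q,u}$ and $\delta_Q(z):=\av{k(\cdot,z)}{Q,u}$.
Then $k(x,z)\le\gamma_Q(x)\delta_Q(z)$ for all $x,z\in\R^n$, and
\begin{equation}\label{gd}
\av{\delta_Q}{Q,u}\le\av{\gamma_Q}{Q,p}\le[W]^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sub} and \eqref{holder},
$k(x,z)\le\av{k(x,\cdot)k(\cdot,z)}{Q,u/2}\le\gamma_Q(x)\delta_Q(z)$.
Tonelli's theorem gives $\av{\delta_Q}{Q,u}=\av{\gamma_Q}{Q,u}\le\av{\gamma_Q}{Q,p}$.
The last inequality in \eqref{gd} follows from Tonelli's theorem if $p\le1$, and from $u=1\le p'$ if $p>1$.
\end{proof}

\subsection{A Vector-Valued Inequality for Dyadic Averages}

For measurable functions $\{f_j\}_{j\in\Z}$, a measurable set $E\subset\R^n$, and $J\subset\Z$, let
$$
\|\{f_j\}\|_{L\dot B_{pq}(E\times J)}:=\left\|\left\{\|f_j\|_{L^p(E)}\right\}\right\|_{\ell^q(J)},\qquad
\|\{f_j\}\|_{L\dot F_{pq}(E\times J)}:=\left\|\,\|\{f_j\}\|_{\ell^q(J)}\right\|_{L^p(E)}.
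$$
The symbol $L\dot A_{pq}$ stands for either one, and the domain is omitted when it is $\R^n\times\Z$.
Because $p/r\ge1$ and $q/r\ge1$, Minkowski's inequality shows that, on any domain,
\begin{equation}\label{tri}
|f_j|^r\le\sum_l|f_{l,j}|^r\ \text{ for all }j\quad\Longrightarrow\quad
\|\{f_j\}\|_{L\dot A_{pq}}^r\le\sum_l\|\{f_{l,j}\}_j\|_{L\dot A_{pq}}^r.
\end{equation}

A \emph{dyadic system} $\DD=\bigcup_{j\in\Z}\DD_j$ consists of partitions $\DD_j$ of $\R^n$ into cubes of edge length $2^{-j}$ such that $\DD_{j+1}$ refines $\DD_j$.
The dyadic maximal inequality states that
\begin{equation}\label{doob}
\int_{\R^n}\sup_{x\in Q\in\DD}\av{g}{Q,1}^2\,dx\le4\int_{\R^n}|g|^2\qquad\text{for all }g\in L^2.
\end{equation}
For a measurable function $h\ge0$, define
$$
\E_jh(x):=\av{k(x,\cdot)h}{Q,r}\qquad\text{for }x\in Q\in\DD_j.
$$

\begin{proposition}\label{dyadic}
For any dyadic system and any measurable functions $h_j\ge0$,
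$$
\|\{\E_jh_j\}\|_{L\dot A_{pq}}\le C\|\{h_j\}\|_{L\dot A_{pq}},
$$
where $C$ depends only on $p$, $q$, and $[W]$.
\end{proposition}

\begin{proof}
By \eqref{holder} and \eqref{r2}, $\E_jh\le\gamma_Q\av{h}{Q,p}$ on $Q\in\DD_j$. Hence \eqref{gd} gives
\begin{equation}\label{single}
\|\E_jh\|_{L^p}^p\le[W]\,\|h\|_{L^p}^p,
\end{equation}
which proves the claim for $L\dot B_{pq}$.
For $L\dot F_{pq}$, let
$$
g_j:=\E_jh_j,\qquad G:=\|\{g_j\}\|_{\ell^q},\qquad H:=\|\{h_j\}\|_{\ell^q}.
$$
We may assume that $H\in L^p$, and we must show that $\|G\|_{L^p}\lesssim\|H\|_{L^p}$. There are three cases.

\emph{Case 1)} $q\le p$.
By monotone convergence, we may assume that only finitely many $h_j$ are nonzero. Then $G\in L^p$ by \eqref{single}.
Let $G_j:=(\sum_{i\le j}g_i^q)^{1/q}$ and $x,z\in Q\in\DD_j$.
For each $i\le j$, the points $x$ and $z$ lie in the same cube of $\DD_i$, so \eqref{sub} gives $g_i(x)\le k(x,z)g_i(z)$. Therefore
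$$
G_j(x)\le k(x,z)G_j(z).
$$
This allows us to move $G_j$ inside the average that defines $g_j$. With $\theta:=p/q-1\ge0$, we obtain from \eqref{holder} and \eqref{r2} that
$$
g_j(x)G_j(x)^\theta\le\av{k(x,\cdot)^{p/q}h_jG_j^\theta}{Q,r}
\le\gamma_Q(x)^{p/q}\av{h_jG_j^\theta}{Q,q},
$$
since $\av{k(x,\cdot)^{p/q}}{Q,uq/p}=\gamma_Q(x)^{p/q}$.
Raise this to the power $q$, integrate over $Q$ using \eqref{gd}, and sum over $Q\in\DD_j$. The result is
$$
\int g_j^qG_j^{p-q}\le[W]\int h_j^qG_j^{p-q}.
$$
The convexity of $t\mapsto t^{p/q}$ gives $G_j^p-G_{j-1}^p\le\frac pq\,g_j^qG_j^{p-q}$.
Summing over $j$ and using $G_j\le G$, we find
$$
\|G\|_{L^p}^p\le\frac pq[W]\int H^qG^{p-q}\le\frac pq[W]\,\|H\|_{L^p}^q\|G\|_{L^p}^{p-q}.
$$
As $\|G\|_{L^p}$ is finite, the claim follows.

\emph{Case 2)} $q=\infty$.
Since $h_j\le H$, it is enough to prove that, for every nonnegative $H\in L^p$,
\begin{equation}\label{max}
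\Big\|\sup_j\E_jH\Big\|_{L^p}\lesssim\|H\|_{L^p}.
\end{equation}
Let $H^*(x):=\sup_{x\in Q\in\DD}\av{H}{Q,p/2}$, so that $\|H^*\|_{L^p}\lesssim\|H\|_{L^p}$ by \eqref{doob}.
Fix $J\in\mathbb N$. For $i\le J$ and $Q\in\DD_i$, put $U_Q:=\one_Q\max_{i\le j\le J}\E_jH$.
We show by downward induction on $i$ that
\begin{equation}\label{ind}
\int_QU_Q^p\le C_0\int_Q(H^*)^p,\qquad\text{where }C_0:=2^{1+p/r}[W]^2.
\end{equation}
Summing over $Q\in\DD_{-J}$ and letting $J\to\infty$ then gives \eqref{max}.

Let $\lambda:=\av{\delta_QH}{Q,r}$. By \eqref{holder}, \eqref{r2}, and \eqref{gd},
$$
\lambda\le[W]^{1/p}\av{H}{Q,p/2}\le[W]^{1/p}\inf_QH^*.
$$
Let $\mathscr R$ be the family of maximal cubes $R\in\DD_i\cup\dots\cup\DD_J$ with $R\subset Q$ and $\av{\delta_QH}{R,r}^r>2\lambda^r$.
These cubes are disjoint, and their union $\Omega$ satisfies $|\Omega|\le|Q|/2$. In particular, they are smaller than $Q$, and there are none if $i=J$.

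Suppose that $i\le j\le J$, $S\in\DD_j$, and $x\in S\subset Q$.
If $S$ lies in some $R\in\mathscr R$, then $\E_jH(x)\le U_R(x)$.
If not, Lemma \ref{factor} gives
$$
\E_jH(x)\le\gamma_Q(x)\av{\delta_QH}{S,r}\le2^{1/r}\lambda\gamma_Q(x).
$$
Thus $U_Q^p\le2^{p/r}\lambda^p\gamma_Q^p+\sum_{R\in\mathscr R}U_R^p$ on $Q$.
By \eqref{gd} and the induction hypothesis,
$$
\int_QU_Q^p\le C_0\frac{|Q|}2\inf_Q(H^*)^p+C_0\int_\Omega(H^*)^p.
$$
Since $|Q|/2\le|Q\setminus\Omega|$, this proves \eqref{ind}.

\emph{Case 3)} $p<q<\infty$.
Here $r$ has the same value as in Case 2, so \eqref{max} is available.
Let $\theta:=p/q$ and $b_j:=(h_j/H)^{1/\theta}H$, with $b_j:=0$ where $H=0$.
Almost everywhere, $h_j=b_j^\theta H^{1-\theta}$ and $\sum_jb_j^p=H^p$.
H\"older's inequality gives $g_j\le(\E_jb_j)^\theta(\E_jH)^{1-\theta}$, and hence
$$
G^p\le\Big[\sum_j(\E_jb_j)^p\Big]^\theta\Big[\sup_j(\E_jH)^p\Big]^{1-\theta}.
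$$
Integrating and applying H\"older's inequality, \eqref{single}, and \eqref{max}, we get $\|G\|_{L^p}^p\lesssim\|H\|_{L^p}^p$.
\end{proof}

\subsection{A Convolution Inequality}

For $P\in\QQ$, let $\widehat P:=P\times\{j\in\Z:\ j\ge j_P\}$, and put
$$
\|\{f_j\}\|_{L\dot A^\tau_{p,q}}:=\sup_{P\in\QQ}|P|^{-\tau}\|\{f_j\}\|_{L\dot A_{pq}(\widehat P)}.
$$
Let $N:=n+n\tau+1$ and $\eta_j(x):=2^{jn}(1+2^j|x|)^{-N}$. For a measurable function $h\ge0$, define
$$
\K_jh(x):=\left\{\int_{\R^n}\eta_j(x-z)\,[k(x,z)h(z)]^r\,dz\right\}^{1/r}.
$$

\begin{proposition}\label{conv}
For any measurable functions $h_j\ge0$,
$$
\|\{\K_jh_j\}\|_{L\dot A^\tau_{p,q}}\le C\|\{h_j\}\|_{L\dot A^\tau_{p,q}},
$$
where $C$ depends only on $n$, $p$, $q$, $\tau$, and $[W]$.
\end{proposition}

\begin{proof}
We use the well-known one-third trick. For $\alpha\in\{0,\frac13\}^n$, the partitions
$$
\DD^\alpha_j:=\left\{2^{-j}\left([0,1)^n+\nu+(-1)^j\alpha\right):\ \nu\in\Z^n\right\}
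$$
form a dyadic system, because $3\alpha\in\Z^n$. Denote its operators by $\E_j^\alpha$.
In each coordinate, the endpoints of the two grids at scale $j$ are at least $2^{-j}/3$ apart.
Therefore every ball of radius $2^{-j-3}$ lies in a cube of some $\DD^\alpha_j$.
Since $\eta_j\lesssim\sum_{l\ge3}2^{jn-lN}\one_{B(0,2^{l-j-3})}$, it follows that
\begin{equation}\label{tails}
(\K_jh_j)^r\lesssim\sum_{l\ge3}2^{-l(N-n)}\sum_\alpha\left(\E^\alpha_{j-l}h_j\right)^r.
\end{equation}

Fix $P\in\QQ$, and let $P_l$ be the cube of $\QQ_{j_P-l}$ that contains $P$.
If $j\ge j_P$, then every cube of $\DD^\alpha_{j-l}$ that meets $P$ lies in $3P_l$. Moreover, $3P_l$ is a union of $3^n$ cubes of $\QQ_{j_P-l}$.
Proposition \ref{dyadic}, with the index shifted by $l$, therefore gives
$$
\left\|\{\E^\alpha_{j-l}h_j\}_j\right\|_{L\dot A_{pq}(\widehat P)}
\lesssim\|\{h_j\}\|_{L\dot A_{pq}(3P_l\times\{j\ge j_P\})}
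\lesssim2^{ln\tau}|P|^\tau\|\{h_j\}\|_{L\dot A^\tau_{p,q}}.
$$
Combine this with \eqref{tails} and \eqref{tri}. The series in $l$ converges because $N-n>n\tau r$.
\end{proof}

\section{Matrix-Weighted Besov-Type and Triebel--Lizorkin-Type Spaces}\label{spaces}

\subsection{Function Spaces and Sequence Spaces}

Let $\Sc$ be the Schwartz space and $\widehat\phi(\xi):=\int\phi(x)e^{-ix\cdot\xi}\,dx$.
Let $\Sc_\infty$ be the closed subspace of $\Sc$ consisting of the functions all of whose moments vanish, and let $\Sc_\infty'$ be its dual with the weak-$*$ topology.
The pairing $\langle f,\phi\rangle:=f(\overline\phi)$ extends the inner product of $L^2$. Pairings and convolutions act componentwise on vectors.

We call $\varphi\in\Sc$ \emph{admissible} if $\widehat\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$ and $|\widehat\varphi|$ is bounded away from zero on $\{\frac35\le|\xi|\le\frac53\}$.
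Write
$$
\widetilde\varphi(x):=\overline{\varphi(-x)},\qquad\varphi_j(x):=2^{jn}\varphi(2^jx),\qquad
\varphi_Q(x):=|Q|^{1/2}\varphi_{j_Q}(x-x_Q).
$$
For admissible $\varphi$ and $\psi$, we shall sometimes assume that
\begin{equation}\label{pair}
\sum_{j\in\Z}\overline{\widehat\varphi(2^j\xi)}\,\widehat\psi(2^j\xi)=1\qquad\text{for all }\xi\ne0.
\end{equation}
The following spaces are those of \cite{bhyy}. The letters $(A,a)$ stand for either $(B,b)$ or $(F,f)$.

\begin{definition}
Let $s\in\R$ and let $\varphi$ be admissible.
The space $\dot A^{s,\tau}_{p,q}(W,\varphi)$ consists of all $\vec f\in(\Sc_\infty')^m$ for which
$$
\big\|\vec f\big\|_{\dot A^{s,\tau}_{p,q}(W,\varphi)}:=
\left\|\left\{2^{js}\big|V(\varphi_j*\vec f)\big|\right\}\right\|_{L\dot A^\tau_{p,q}}<\infty.
$$
The space $\dot a^{s,\tau}_{p,q}(W)$ consists of all $\vec t=\{\vec t_Q\}_{Q\in\QQ}\subset\C^m$ for which
$$
\big\|\vec t\big\|_{\dot a^{s,\tau}_{p,q}(W)}:=\left\|\left\{2^{js}\big|V\vec t_j\big|\right\}\right\|_{L\dot A^\tau_{p,q}}<\infty,
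\qquad\text{where }\vec t_j:=\sum_{Q\in\QQ_j}|Q|^{-1/2}\vec t_Q\one_Q.
$$
\end{definition}

\subsection{The $\varphi$-Transform Characterization}

The \emph{$\varphi$-transform} and the \emph{inverse $\varphi$-transform} are given by
$$
S_\varphi\vec f:=\big\{\langle\vec f,\varphi_Q\rangle\big\}_{Q\in\QQ}\quad\text{and}\quad
T_\psi\vec t:=\sum_{Q\in\QQ}\vec t_Q\psi_Q.
$$

\begin{theorem}\label{main}
Let $s\in\R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, $q\in(0,\infty]$, and $W\in A_p$, and let $\varphi$ and $\psi$ be admissible.
For every $\vec t\in\dot a^{s,\tau}_{p,q}(W)$, the series $T_\psi\vec t$ converges in $(\Sc_\infty')^m$. The operators
$$
S_\varphi:\ \dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)\to\dot a^{s,\tau}_{p,q}(W)
\quad\text{and}\quad
T_\psi:\ \dot a^{s,\tau}_{p,q}(W)\to\dot A^{s,\tau}_{p,q}(W,\varphi)
$$
are bounded, with bounds depending only on $n$, $s$, $\tau$, $p$, $q$, $\varphi$, $\psi$, and $[W]$.
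If \eqref{pair} holds, then $T_\psi S_\varphi\vec f=\vec f$ for every $\vec f\in\dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)$.
\end{theorem}

The proof uses three lemmas. The first two are classical and involve no weight (compare \cite{p75,fj85}); we prove them for completeness.

\begin{lemma}\label{band}
Let $\varepsilon\in(0,1)$, $L>0$, and $j\in\Z$.
Suppose that the Fourier transform of $\vec F\in(\Sc')^m$ is supported in $\{|\xi|\le2^{j+1}\}$. Then, for $x,y\in Q\in\QQ_j$,
$$
\big|\vec F(y)\big|^\varepsilon\le C2^{jn}\int_{\R^n}\frac{|\vec F(z)|^\varepsilon}{(1+2^j|x-z|)^L}\,dz,
$$
where $C$ depends only on $n$, $\varepsilon$, and $L$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Sc$ with $\omega(0)=1$ and $\widehat\omega$ supported in the unit ball.
The function $\vec F$ is smooth and all its derivatives grow at most polynomially. Hence $\Phi(z):=\omega(2^j(z-y))\vec F(z)$ is a Schwartz function, and its spectrum lies in $\{|\xi|\le2^{j+2}\}$.
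By Fourier inversion,
$$
\|\Phi\|_{L^\infty}\lesssim2^{jn}\|\Phi\|_{L^1}\le2^{jn}\|\Phi\|_{L^\infty}^{1-\varepsilon}\int|\Phi|^\varepsilon.
$$
Thus $|\vec F(y)|^\varepsilon=|\Phi(y)|^\varepsilon\lesssim2^{jn}\int|\Phi|^\varepsilon$.
The decay of $\omega$ and the bound $2^j|x-y|\le\sqrt n$ give the claim.
\end{proof}

For $Q\in\QQ$, let $\rho_Q:=2^{|j_Q|}(1+|x_Q|)$.
Since $\sum_{Q\in\QQ_j}(1+|x_Q|)^{-n-1}\lesssim2^{|j|n}$, we have
\begin{equation}\label{rho}
\sum_{Q\in\QQ}\rho_Q^{-n-1}<\infty.
\end{equation}

\begin{lemma}\label{calderon}
Let $\varphi$ and $\psi$ be admissible.
\begin{enumerate}[\rm(i)]
\item For each $L\in\mathbb N$, there is a continuous seminorm $\|\cdot\|_{(L)}$ on $\Sc$ such that
$|\langle\phi,\psi_Q\rangle|\le\|\phi\|_{(L)}\rho_Q^{-L}$ for all $\phi\in\Sc_\infty$ and $Q\in\QQ$.
\item If \eqref{pair} holds and $\phi\in\Sc_\infty$, then $\phi=\sum_Q\langle\phi,\psi_Q\rangle\varphi_Q$ in $\Sc_\infty$.
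\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_j(\xi):=\widehat\phi(\xi)\overline{\widehat\psi(2^{-j}\xi)}$. For $Q\in\QQ_j$, Plancherel's theorem gives
\begin{equation}\label{coef}
\langle\phi,\psi_Q\rangle=(2\pi)^{-n}2^{-jn/2}\int\Psi_j(\xi)e^{ix_Q\cdot\xi}\,d\xi.
\end{equation}
The function $\widehat\phi$ decays rapidly at infinity and vanishes to infinite order at the origin, and $\Psi_j$ is supported where $|\xi|\sim2^j$.
Hence, for every multi-index $\beta$ and every $M>0$, the norm $\|\partial^\beta\Psi_j\|_{L^1}$ is at most $2^{-|j|M}$ times a Schwartz seminorm of $\phi$ that does not depend on $j$.
Integration by parts in \eqref{coef} proves (i).

Every Schwartz seminorm of $\varphi_Q$ is bounded by a constant times a power of $\rho_Q$. By (i) and \eqref{rho}, the series in (ii) therefore converges in $\Sc_\infty$.
To identify its sum, expand $\Psi_j$ in a Fourier series on $2^j[-\pi,\pi]^n$ and multiply by $\widehat\varphi(2^{-j}\xi)$. In view of \eqref{coef}, this gives
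$$
\Psi_j(\xi)\widehat\varphi(2^{-j}\xi)=\sum_{Q\in\QQ_j}\langle\phi,\psi_Q\rangle\widehat{\varphi_Q}(\xi)\qquad\text{for all }\xi\in\R^n.
$$
By \eqref{pair}, the left-hand sides sum over $j$ to $\widehat\phi(\xi)$ for $\xi\ne0$.
\end{proof}

\begin{lemma}\label{growth}
There is $D\in\mathbb N$ such that $|\vec t_Q|\lesssim\rho_Q^D\|\vec t\|_{\dot a^{s,\tau}_{p,q}(W)}$ for all $\vec t$ and all $Q\in\QQ$.
\end{lemma}

\begin{proof}
Choose a cube $S$ that contains $Q$ and $Q_0:=[0,1)^n$ and has $\ell(S)\lesssim\rho_Q$.
By \eqref{sub} and Lemma \ref{factor},
$$
\big\|V(x)^{-1}\big\|^{-1}\big|\vec t_Q\big|\le\big|V(x)\vec t_Q\big|\le\gamma_S(x)\delta_S(z)\big|V(z)\vec t_Q\big|.
$$
Apply $\av{\cdot}{Q_0,p}$ in $x$ and $\av{\cdot}{Q,r}$ in $z$.
The number $\av{\|V^{-1}\|^{-1}}{Q_0,p}$ is positive and does not depend on $Q$, so \eqref{holder} and \eqref{gd} give
$$
\big|\vec t_Q\big|\lesssim\av{\gamma_S}{Q_0,p}\av{\delta_S}{Q,u}\av{|V\vec t_Q|}{Q,p}
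\lesssim|S|^{1/p}\left(\frac{|S|}{|Q|}\right)^{1/u}\av{|V\vec t_Q|}{Q,p}.
$$
Taking $P=Q$ and $j=j_Q$ in the definition of the quasi-norm shows that
$$
\av{|V\vec t_Q|}{Q,p}\le|Q|^{\frac sn+\frac12+\tau-\frac1p}\big\|\vec t\big\|_{\dot a^{s,\tau}_{p,q}(W)}.
$$
Since $|S|$, $|Q|$, and $|Q|^{-1}$ are all $\lesssim\rho_Q^n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with $S_\varphi$.
Let $\vec F_j:=\widetilde\varphi_j*\vec f$ and $\vec t:=S_\varphi\vec f$. Then $\vec t_j(x)=\vec F_j(x_Q)$ for $x\in Q\in\QQ_j$.
For fixed $x$, apply Lemma \ref{band} with $\varepsilon=r$ and $L=N$ to the function $z\mapsto V(x)\vec F_j(z)$. Together with \eqref{sub}, this gives
$$
\big|V(x)\vec t_j(x)\big|^r\lesssim\int\eta_j(x-z)\big|V(x)\vec F_j(z)\big|^r\,dz
\le\left[\K_j\big(|V\vec F_j|\big)(x)\right]^r.
$$
Proposition \ref{conv} with $h_j:=2^{js}|V\vec F_j|$ shows that $S_\varphi$ is bounded.

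We turn to $T_\psi$. Let $\vec t\in\dot a^{s,\tau}_{p,q}(W)$.
By Lemmas \ref{calderon}(i) and \ref{growth} and by \eqref{rho},
$$
\sum_{Q\in\QQ}\big|\vec t_Q\big|\,|\langle\psi_Q,\phi\rangle|\lesssim\big\|\vec t\big\|_{\dot a^{s,\tau}_{p,q}(W)}\|\phi\|_{(D+n+1)}
\qquad\text{for all }\phi\in\Sc_\infty.
$$
Hence $T_\psi\vec t$ converges in $(\Sc_\infty')^m$ and can be convolved with $\varphi_j$ term by term.
For $R\in\QQ_i$, we have
$$
\varphi_j*\psi_R(x)=|R|^{-1/2}(\varphi_{j-i}*\psi)\big(2^i(x-x_R)\big).
$$
This vanishes if $|i-j|\ge2$, by the conditions on the Fourier supports.
If $|i-j|\le1$, then $\varphi_{j-i}*\psi$ is one of three fixed Schwartz functions, so
$$
|\varphi_j*\psi_R(x)|^r\lesssim|R|^{-r/2}\big(1+2^i|x-x_R|\big)^{-N}\sim|R|^{-r/2}\int_R\eta_j(x-z)\,dz.
$$
Using $r<1$ and then \eqref{sub}, we obtain
\begin{align*}
\big|V(x)(\varphi_j*T_\psi\vec t)(x)\big|^r
&\le\sum_{|i-j|\le1}\sum_{R\in\QQ_i}\big|V(x)\vec t_R\big|^r|\varphi_j*\psi_R(x)|^r\\
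&\lesssim\sum_{|i-j|\le1}\int\eta_j(x-z)\big|V(x)\vec t_i(z)\big|^r\,dz
\le\sum_{l=-1}^1\left[\K_j\big(|V\vec t_{j+l}|\big)(x)\right]^r.
\end{align*}
Replacing each $P\in\QQ$ by its dyadic parent shows that, for $|l|\le1$,
$$
\left\|\left\{2^{js}|V\vec t_{j+l}|\right\}_j\right\|_{L\dot A^\tau_{p,q}}\le2^{|s|+n\tau}\big\|\vec t\big\|_{\dot a^{s,\tau}_{p,q}(W)}.
$$
Now \eqref{tri} and Proposition \ref{conv} show that $T_\psi$ is bounded.
Lemma \ref{growth} was used only for convergence, so its constant does not enter this bound.

Finally, assume \eqref{pair}. For every $\phi\in\Sc_\infty$, Lemma \ref{calderon}(ii) gives
$$
\langle\vec f,\phi\rangle=\sum_{Q\in\QQ}\langle\vec f,\varphi_Q\rangle\langle\psi_Q,\phi\rangle=\langle T_\psi S_\varphi\vec f,\phi\rangle.\qedhere
$$
\end{proof}

\begin{corollary}
Up to equivalence of quasi-norms, the space $\dot A^{s,\tau}_{p,q}(W,\varphi)$ is the same for all admissible $\varphi$.
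\end{corollary}

\begin{proof}
Let $\varphi$ and $\chi$ be admissible, and define $\widehat\psi:=\widehat\varphi/\sum_j|\widehat\varphi(2^j\cdot)|^2$. Then $\psi$ is admissible and \eqref{pair} holds.
By Theorem \ref{main}, the identity $T_\psi S_\varphi$ is bounded from $\dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)$ to $\dot A^{s,\tau}_{p,q}(W,\chi)$.
Both $\widetilde\varphi$ and $\chi$ are arbitrary admissible functions.
\end{proof}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item The bounds in Theorem \ref{main} do not depend on $m$.
This does not conflict with the infinite-dimensional counterexample for $q=\infty$ in \cite{hlyy}. That article works with the dual-norm form of the $A_p$ condition, whose equivalence with the form used here is a finite-dimensional fact.
\item The $A_p$ condition was used only through $\sup_Q\av{\gamma_Q}{Q,p}<\infty$.
If this holds for some $u\in(0,1\wedge p]$, the same proof applies with that $u$ in \eqref{r}.
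\end{enumerate}
\end{remark}

\section{Averaging Spaces}\label{averaging}

In \cite{bhyy}, Theorem \ref{main} is reached through a comparison with the averaging spaces \cite[Theorems 3.9 and 3.27]{bhyy}.
We did not need that comparison, but Proposition \ref{conv} yields it as well.

Let $\{A_Q\}_{Q\in\QQ}$ be \emph{reducing operators}, that is, positive definite matrices with $|A_Q\vec e|\sim\av{|V\vec e|}{Q,p}$ for all $\vec e\in\C^m$.
Put $A_j:=\sum_{Q\in\QQ_j}A_Q\one_Q$.

\begin{proposition}
Let $s\in\R$ and let $\varphi$ be admissible.
Let either $\vec F_j:=\varphi_j*\vec f$ for some $\vec f\in(\Sc_\infty')^m$, or $\vec F_j:=\vec t_j$ for some $\{\vec t_Q\}_{Q\in\QQ}\subset\C^m$. Put
$\mu_j:=\sum_{Q\in\QQ_j}\one_Q\sup_{y\in Q}|A_Q\vec F_j(y)|$. Then
$$
\left\|\left\{2^{js}|V\vec F_j|\right\}\right\|_{L\dot A^\tau_{p,q}}
\sim\left\|\left\{2^{js}\mu_j\right\}\right\|_{L\dot A^\tau_{p,q}}
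\sim\left\|\left\{2^{js}|A_j\vec F_j|\right\}\right\|_{L\dot A^\tau_{p,q}}.
$$
\end{proposition}

\begin{proof}
Let $x\in Q\in\QQ_j$. Applying $\av{\cdot}{Q,r/2}$ in $z$ to the second inequality in \eqref{sub} gives
$|V(x)\vec e|\lesssim\av{k(x,\cdot)}{Q,r}|A_Q\vec e|$. Since $\mu_j$ is constant on $Q$, we obtain
\begin{equation}\label{up}
|V\vec F_j|\lesssim\K_j\mu_j,\qquad\text{and clearly}\qquad|A_j\vec F_j|\le\mu_j.
\end{equation}

For the reverse bounds, let $S\supset Q$ be a cube. By \eqref{sub} and Lemma \ref{factor},
\begin{equation}\label{AS}
|A_Q\vec e|\lesssim(|S|/|Q|)^{1/p}\,\delta_S(z)|V(z)\vec e|\qquad\text{for all }z\in\R^n.
\end{equation}
Given $R\in\QQ_j$, take a smallest cube $S\supset Q\cup R$ and apply $\av{\cdot}{R,r}$ in $z$. By \eqref{holder} and \eqref{gd},
$|A_Q\vec e|\lesssim(|S|/|Q|)^{1/p+1/u}|A_R\vec e|$. In other words,
$$
|A_Q\vec e|\lesssim(1+2^j|x-z|)^{n/p+n/u}|A_j(z)\vec e|\qquad\text{for all }z\in\R^n.
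$$
Apply Lemma \ref{band} to $A_Q\vec F_j$ with $L:=N+n/p+n/u$; its conclusion is trivial when $\vec F_j=\vec t_j$. This gives
\begin{equation}\label{down1}
\mu_j^\varepsilon\lesssim\eta_j*|A_j\vec F_j|^\varepsilon\qquad\text{for }\varepsilon\in\{r/2,r\}.
\end{equation}
Let $\delta_j:=\sum_{Q\in\QQ_j}\delta_Q\one_Q$.
Then $|A_j\vec F_j|\lesssim\delta_j|V\vec F_j|$ by \eqref{AS} with $S=Q$.
Also $\eta_j*\delta_j^r\lesssim1$ by \eqref{gd}, because $r\le u$ and $\eta_j(x-\cdot)$ is comparable to a constant on each cube of $\QQ_j$.
Hence \eqref{down1} with $\varepsilon=r/2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{down2}
\mu_j^r\lesssim\eta_j*|V\vec F_j|^r.
\end{equation}
To conclude, apply Proposition \ref{conv} with the weight $W$ to \eqref{up}, and with the identity weight to \eqref{down2} and to \eqref{down1} with $\varepsilon=r$.
\end{proof}

\end{document}
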